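# A Short Analysis of the Dynamic Learning Algorithm for Online Linear Programming

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agrawal, Wang and Ye showed that an online linear program with $m$ constraints and $n$ randomly ordered columns can be solved within a factor $1-O(\epsilon)$ when every capacity is $\Omega(m\log(n/\epsilon)/\epsilon^2)$. Their algorithm relearns a dual price whenever the number of observed columns doubles. We give a short proof of their theorem for the same algorithm. The columns that can afford the learned price form a stopping set, so they concentrate as a fixed set would, and no union bound over prices is needed. One Lagrangian inequality then compares the algorithm with the offline optimum, batch by batch. The proof also weakens the capacity requirement to order $\log(mn/\epsilon)/\epsilon^2+m/\epsilon^{3/2}$.

## 1. Introduction

A seller with limited stocks of several resources often has to answer each request before seeing the next. The standard model for this situation is the linear program

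$$
\begin{array}{lll}
\text{maximize} & \sum_{j=1}^n \pi_jx_j\\
\text{subject to} & \sum_{j=1}^n a_{ij}x_j\le b_i, & i=1,\dots,m,\\
& 0\le x_j\le 1, & j=1,\dots,n,
\end{array}\tag{1}
$$

where $\pi_j\ge0$ and $a_j=(a_{ij})_{i=1}^m\in[0,1]^m$. Write $\mathrm{OPT}$ for its value and $B=\min_i b_i$. In the online problem, the capacities are known and the columns $(\pi_j,a_j)$ appear one at a time. Each $x_j$ must be fixed when its column appears, without violating any constraint. We work in the random permutation model.

**Assumption 1.** The columns are arbitrary, and their order of arrival is uniformly random.

**Assumption 2.** The algorithm is told $n$.

**Definition 1.** An online algorithm is *$\gamma$-competitive* if its expected profit is at least $\gamma\cdot\mathrm{OPT}$.

Throughout, the index $j$ names a column, not its time of arrival.

### 1.1. Specific applications

Program (1) covers online knapsack problems, bandwidth requests along given routes, and bookings of multi-leg flights. Its simplest case is the multiple-choice secretary problem, where $m=1$ and every $a_j=1$.

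That case already shows the idea of our proof. To learn a price, scan all candidates in decreasing order of value, and stop once enough members of the sample have been seen. The candidates who can afford the price are those scanned up to a stopping time, so Wald's identity applies to them. With several resources there is no such scanning order, but we will see that the identity survives.

### 1.2. Key ideas and main results

The dynamic learning algorithm (DLA) of Agrawal, Wang and Ye (2014), recalled in Section 3, computes a dual price at times $\epsilon n,2\epsilon n,4\epsilon n,\dots$. It uses each price on the next batch of arrivals. Their main theorem says that DLA is $(1-O(\epsilon))$-competitive when $B=\Omega(m\log(n/\epsilon)/\epsilon^2)$.

We adopt the two conventions of their analysis. Section 4.2 shows how to enforce both on any input.

**Assumption 3.** The number $1/\epsilon$ is a power of two and $\epsilon n$ is an integer. For every $p\in\mathbb R^m$, at most $m$ columns with $a_j\ne0$ satisfy $\pi_j=p^Ta_j$.

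**Theorem 1.** *Let $0<\epsilon<1/10$. Under Assumptions 1–3, DLA is $(1-10\epsilon)$-competitive whenever*

$$
B\ \ge\ \frac{32\ln(mn/\epsilon)}{\epsilon^2}+\frac{4m}{\epsilon^{3/2}}.\tag{2}
$$

*In particular, this holds whenever $B\ge 36\,m\ln(n/\epsilon)/\epsilon^2$.*

For larger $\epsilon$ the guarantee is trivial. The second statement follows from the first because $\ln(mn/\epsilon)\le m\ln(n/\epsilon)$ here. When a sample has several optimal dual prices, we let DLA take the lexicographically smallest. Section 4.1 proves the original theorem for every other choice as well.

The proof rests on two observations.

1. Adding or deleting sample columns that cannot afford the learned price does not change that price. The set of columns that can afford it is therefore a *stopping set*, and the usual proof of the Chernoff bound applies to it directly.
2. On any batch, a price rule earns at least as much as any solution that uses no more of the positively priced resources. We apply this to a slightly shrunken copy of the offline optimum.

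### 1.3. Related work

Kleinberg (2005) obtained the ratio $1-O(1/\sqrt B)$ for the multiple-choice secretary problem. Learning a dual price from a sample goes back to Devanur and Hayes (2009), and was extended to packing programs by Feldman et al. (2010) and by Agrawal, Wang and Ye (2014).

The difficulty in this approach is that the price depends on the sample. These papers overcome it by proving concentration for all prices at once. Molinaro and Ravi (2014) refine the union bound with a covering argument, and Teng and Wang (2026) use pseudo-dimension in a related model. Besides the union bound, the original analysis of DLA uses a perturbed linear program, a bound on the expected values of the sample programs, and a telescoping sum of these values. Our proof of Theorem 1 needs none of these four steps.

Other algorithms reach capacities logarithmic in $m$; see Gupta and Singla (2020) for background. Agrawal and Devanur (2015) and Gupta and Molinaro (2016) combine regret bounds from online learning with estimates of $\mathrm{OPT}$. The most elementary earlier proof we know is that of Kesselheim et al. (2018), whose algorithm solves a primal program at every arrival. They bound the expected value of each sample program from below, prove a conditional Chernoff bound for the dependent decisions of different rounds, and combine the two round by round. Their capacity bound is optimal and is better than (2). Our argument never estimates the value of a sample program, and it treats each batch on its own, so no dependence between rounds arises.

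| | Algorithm | Sufficient order of $B$ |
|---|---|---|
| Agrawal, Wang and Ye (2014) | DLA | $m\log(n/\epsilon)/\epsilon^2$ |
| Molinaro and Ravi (2014) | DLA on perturbed columns | $m^2\log(m/\epsilon)/\epsilon^2$ |
| Kesselheim et al. (2018) | primal, $n$ programs solved | $\log m/\epsilon^2$ |
| This paper | DLA | $\log(mn/\epsilon)/\epsilon^2+m/\epsilon^{3/2}$ |

*Table 1. Conditions for a competitive ratio of $1-O(\epsilon)$.*

Our tools have precedents. Lemma 1 is a form of the locality property of LP-type problems that underlies the sampling lemma of Gärtner and Welzl (2001). Dyer and Frieze (1989) used a similar conditioning for random packing programs. Identity (5) is a finite version of optional stopping for a likelihood ratio, which Zuyev (1999) applied to stopping sets of Poisson processes; see also Last and Molchanov (2026). The Lagrangian inequality is that of Everett (1963), and comparisons of this kind with the offline optimum also appear in the online learning analyses above. The algorithm, including its safety margins, is due to Agrawal, Wang and Ye. Our contribution is to analyze it through a stopping set, which we have not seen done before.

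### 1.4. Organization

Section 2 studies a single learned price. Section 3 states DLA and proves Theorem 1. Section 4 treats tie-breaking and Assumption 3, and Section 5 concludes.

## 2. One-time Learning of a Price

Fix a set $U$ of columns and a vector $d\in\mathbb R^m$ with positive entries. For $S\subseteq U$, the *sample program* is (1) restricted to the columns in $S$, with capacities $d$. Its optimal dual prices are the minimizers over $p\ge0$ of the convex function

$$
F_S(p)=d^Tp+\sum_{j\in S}\max\{\pi_j-p^Ta_j,\,0\}.
$$

They form a nonempty compact set. Let $p(S)$ be the lexicographically smallest one, and let

$$
A(S)=\{j\in U:\ \pi_j\ge p(S)^Ta_j\}
$$

be the set of columns, sampled or not, that can afford it.

**Lemma 1.** *The set $A(S)$ is a stopping set, meaning that for all $S,S'\subseteq U$,*

$$
S'\cap A(S)=S\cap A(S)\quad\Longrightarrow\quad A(S')=A(S).\tag{3}
$$

**Proof.** Let $p=p(S)$. The sets $S$ and $S'$ differ only in columns with $\pi_j<p^Ta_j$, so $F_S=F_{S'}$ near $p$. Rank prices by their value under $F_{S'}$, breaking ties lexicographically. If $p(S')\ne p$, then $p(S')$ beats $p$. By convexity, so does every point other than $p$ on the segment joining them. Such a point close to $p$ also beats $p$ under $F_S$, a contradiction. Hence $p(S')=p$. $\square$

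Next we show that a random split of $U$ divides a stopping set almost evenly, even though the set depends on the split.

**Lemma 2.** *Let $|U|=2\ell$, and let $S\mapsto A(S)\subseteq U$ be any map on the subsets of $U$ that satisfies (3). Fix weights $w_j\in[0,1]$ and numbers $0<\lambda\le1/2$ and $c>0$. Let $S$ be a uniformly random $\ell$-subset of $U$, and put*

$$
X=\sum_{j\in A(S)\cap S}w_j,\qquad Y=\sum_{j\in A(S)\setminus S}w_j.
$$

*Then, except with probability at most $2(2\ell+1)e^{-\lambda^2c}$,*

$$
|X-Y|\le\lambda(X+Y+c).\tag{4}
$$

**Proof.** First let $S=\{j:\sigma_j=1\}$ for independent uniform signs $\sigma_j=\pm1$, and put $Z_j=1+\lambda w_j\sigma_j$. Fix $A\subseteq U$. By (3), the event $\{A(S)=A\}$ is determined by the signs in $A$. The $Z_j$ with $j\notin A$ are independent of these signs and of each other, and have mean one. Thus

$$
\mathbb E\Big[\mathbf 1_{\{A(S)=A\}}\prod_{j\in A}Z_j\Big]=\mathbb E\Big[\mathbf 1_{\{A(S)=A\}}\prod_{j\in U}Z_j\Big].
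$$

Summing over $A$ gives

$$
\mathbb E\prod_{j\in A(S)}Z_j=\mathbb E\prod_{j\in U}Z_j=1.\tag{5}
$$

Since $1+u\ge e^{u-u^2}$ for $|u|\le1/2$ and $w_j^2\le w_j$, the product on the left is at least $\exp\big(\lambda(X-Y)-\lambda^2(X+Y)\big)$. By Markov's inequality, $X-Y>\lambda(X+Y+c)$ has probability at most $e^{-\lambda^2c}$. Taking $Z_j=1-\lambda w_j\sigma_j$ gives the same bound for $Y-X$.

Finally, condition on $|S|=\ell$. This is the most likely of the $2\ell+1$ possible sizes, so conditioning multiplies probabilities by at most $2\ell+1$. $\square$

## 3. Dynamic Learning Algorithm

Let $L=\{\epsilon n,2\epsilon n,4\epsilon n,\dots,n/2\}$. For $\ell\in L$, let $S_\ell$ be the first $\ell$ columns to arrive and $T_\ell$ the next $\ell$. Define

$$
q_\ell=\ell/n,\qquad h_\ell=\epsilon/\sqrt{q_\ell}.
$$

Then $\sum_{\ell\in L}q_\ell=1-\epsilon$ and $h_\ell\le\sqrt\epsilon<1/3$. For a price $p$, let $x_j(p)=1$ if $\pi_j>p^Ta_j$, and $x_j(p)=0$ otherwise.

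**Algorithm DLA** (Agrawal, Wang and Ye 2014).

1. Reject the first $\epsilon n$ columns.
2. For each $\ell\in L$ in increasing order:
   - (a) Compute $p^\ell=p(S_\ell)$ with capacities $d=(1-h_\ell)q_\ell b$.
   - (b) When $j\in T_\ell$ arrives, set $x_j=x_j(p^\ell)$ if the remaining capacities allow it, and $x_j=0$ otherwise.

### 3.1. Competitive Ratio Analysis

Fix an optimal solution $x^*$ of (1) before the order is drawn. Apart from complementary slackness, the only outside result we use is the Chernoff bound for sampling without replacement (Hoeffding 1963, Theorems 1 and 4). It says that if $W$ is the sum of a fixed-size sample drawn uniformly without replacement from a list of numbers in $[0,1]$, and $\mathbb EW\le c$, then

$$
P\big(W>(1+h)c\big)\le e^{-h^2c/3}\qquad\text{for }0<h\le1.\tag{6}
$$

The next lemma describes how one batch uses one resource.

**Lemma 3.** *Assume (2), and fix $\ell\in L$ and a resource $i$. Write $h=h_\ell$, $p=p^\ell$ and $c=q_\ell b_i$. Except with probability at most $3ne^{-\epsilon^2B/16}$,*

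- *(a) $\sum_{j\in T_\ell}a_{ij}x_j(p)\le c$;*
- *(b) $\sum_{j\in T_\ell}a_{ij}x_j(p)\ge(1-2h)c$ if $p_i>0$;*
- *(c) $\sum_{j\in T_\ell}a_{ij}x^*_j\le(1+h)c$.*

**Proof.** Put $\lambda=h/4$. Then $\lambda^2c=\epsilon^2b_i/16$, and $\lambda c\ge\epsilon^{3/2}B/4\ge m$ by (2).

Given $U=S_\ell\cup T_\ell$, the set $S_\ell$ is a uniformly random half of $U$. Apply Lemmas 1 and 2 with $w_j=a_{ij}$, and apply (6) to the sum in (c). Both (4) and (c) then hold, except with probability at most $(2n+3)e^{-\epsilon^2B/16}\le 3ne^{-\epsilon^2B/16}$. It remains to deduce (a) and (b) from (4).

By complementary slackness, an optimal solution of the sample program takes every sample column with $\pi_j>p^Ta_j$ in full, and takes none with $\pi_j<p^Ta_j$. It uses at most $(1-4\lambda)c$ of resource $i$, with equality if $p_i>0$. The tied columns have total weight at most $m\le\lambda c$, so

$$
X\le(1-3\lambda)c,\qquad\text{and}\qquad X\ge(1-4\lambda)c\ \text{ if }p_i>0.
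$$

For the same reason, the sum in (a) and (b) lies between $Y-\lambda c$ and $Y$. Now (4) gives

$$
(1-\lambda)Y\le(1+\lambda)X+\lambda c\le(1-\lambda)c.
$$

Thus $Y\le c$, which proves (a). Since $X,Y\le c$, (4) also gives $Y\ge X-3\lambda c$. If $p_i>0$, it follows that $Y-\lambda c\ge(1-8\lambda)c$, which proves (b). $\square$

**Proof of Theorem 1.** Let $\mathcal E$ be the event that (a)–(c) hold for all $\ell$ and $i$. Since $|L|\le1/\epsilon$, Lemma 3 and (2) give

$$
P(\mathcal E^c)\le\frac m\epsilon\cdot3n\Big(\frac{\epsilon}{mn}\Big)^2\le\epsilon.
$$

Suppose $\mathcal E$ occurs. By (a), the batches together request at most $(1-\epsilon)b_i$ of each resource $i$. Hence DLA sets $x_j=x_j(p^\ell)$ throughout each $T_\ell$.

Put $\theta_\ell=1-3h_\ell\in[0,1]$. By the definition of $x_j(\cdot)$, every column satisfies

$$
\big(\pi_j-(p^\ell)^Ta_j\big)\big(x_j(p^\ell)-\theta_\ell x_j^*\big)\ge0.
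$$

Summing over $T_\ell$, we obtain

$$
\sum_{j\in T_\ell}\pi_j\big(x_j-\theta_\ell x_j^*\big)\ \ge\ \sum_{i=1}^m p_i^\ell\sum_{j\in T_\ell}a_{ij}\big(x_j-\theta_\ell x^*_j\big)\ \ge\ 0.
$$

The last step uses (b), (c) and $(1-3h_\ell)(1+h_\ell)\le1-2h_\ell$. So on $\mathcal E$ the profit of DLA is at least

$$
R=\sum_{\ell\in L}\theta_\ell\sum_{j\in T_\ell}\pi_jx_j^*.
$$

For every arrival order, $R\le\mathrm{OPT}$ and the profit is nonnegative. Each column lies in $T_\ell$ with probability $q_\ell$. The expected profit is therefore at least

$$
\mathbb ER-P(\mathcal E^c)\,\mathrm{OPT}\ \ge\ \Big(1-\epsilon-3\epsilon\sum_{\ell\in L}\sqrt{q_\ell}-\epsilon\Big)\mathrm{OPT}\ \ge\ (1-10\epsilon)\,\mathrm{OPT},
$$

because $\sum_{\ell\in L}\sqrt{q_\ell}\le\sum_{k\ge1}2^{-k/2}=1+\sqrt2$. $\square$

## 4. Extensions

The proof of Theorem 1 is complete. This section shows that its conventions do not restrict the original theorem.

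### 4.1. Arbitrary optimal dual prices

The original description of DLA does not say which optimal dual price to take when there are several. The lexicographic rule gives the improved bound (2). Under the original capacity condition, any rule works. Only for this statement do we borrow the counting step of the original proof.

**Proposition 1.** *In the setting of Theorem 1, if $B\ge52\,m\ln(n/\epsilon)/\epsilon^2$, then DLA is $(1-10\epsilon)$-competitive for every choice of optimal dual prices.*

**Proof.** The lexicographic rule was used only to obtain (4). A constant map $A(S)\equiv A$ satisfies (3), so Lemma 2 applies to each fixed set of the form $A=\{j\in U:\pi_j\ge p^Ta_j\}$.

There are at most $(n+1)^m$ such sets. To see this, choose one price for each set, and raise every $\pi_j$ by a sufficiently small $\delta>0$. The chosen prices then lie in distinct open regions cut out by the hyperplanes $p^Ta_j=\pi_j+\delta$. At most $n$ hyperplanes divide $\mathbb R^m$ into at most $\sum_{k\le m}\binom nk\le(n+1)^m$ regions (Buck 1943).

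Requiring (4) for all these sets multiplies the failure probability in Lemma 3 by at most $(n+1)^m$. Adding $16m\ln(n+1)/\epsilon^2$ to the right side of (2) cancels this factor, and the hypothesis on $B$ covers the resulting sum. $\square$

### 4.2. General inputs

Assumption 3 can be enforced online. Round $\epsilon$ down to a number $\epsilon'$ whose reciprocal is a power of two. Insert fewer than $1/\epsilon'$ null columns $(0,0)$ at uniformly random positions, so that the total number of columns is a multiple of $1/\epsilon'$. The arrival order remains uniform.

For general position we use a random perturbation, as Devanur and Hayes (2009) do. Treat every column of zero profit as null, and multiply each other profit by an independent uniform factor from $[1,1+\epsilon]$. The perturbed profits of any $m+1$ non-null columns have a joint density. Almost surely, they avoid the subspace of vectors $(p^Ta_j)_j$, which has dimension at most $m$. Thus Assumption 3 holds.

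Null columns are never accepted. The perturbation does not decrease $\mathrm{OPT}$, and it inflates the profit of any solution by a factor of at most $1+\epsilon$. We obtain the ratio $1-11\epsilon$ on every input, with the capacity requirement changed by an absolute constant factor.

### 4.3. Online integer programs

DLA makes only $0$–$1$ decisions, and we compared it with the fractional optimum. The guarantees therefore also hold when (1) requires $x_j\in\{0,1\}$.

## 5. Conclusions

The guarantee of the dynamic learning algorithm follows from one exponential identity for a stopping set and one Lagrangian inequality. In the resulting bound, the term linear in $m$ comes only from tied columns. The dependence on $n$ comes only from conditioning on an even split in Lemma 2.

We have not treated the multi-dimensional extension of Agrawal, Wang and Ye, in which each arrival offers several options. There the resources used by an accepted arrival depend on the price, whereas (5) needs weights fixed in advance. It would be interesting to find a version of (5) for that model.
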